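# The topological Levinson theorem for Dirac point interactions from the argument principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankrashkin and Richard proved that, for a one-dimensional Dirac operator with an arbitrary point interaction, the number of bound states is minus the winding number of a function $\det\Gamma$ along the boundary of a square. Their proof uses stationary scattering theory and a $C^*$-algebraic index theorem. We give a short proof using only linear algebra and the argument principle. The key observation is that, *inside* the square, $\det\Gamma$ is a nonvanishing factor times the Laurent polynomial whose positive zeros give the eigenvalues. Independently, we give a direct proof of their formula for the wave operator.

## 1. The theorem

Fix $m>0$. For $f=(f_1,f_2)$ in the Sobolev space $\mathcal H^1(\mathbb R\setminus\{0\};\mathbb C^2)$, put

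$$
\tau f=\begin{pmatrix}-f_2'+mf_1\\ f_1'-mf_2\end{pmatrix},\quad
b_1f=\begin{pmatrix}f_1(+0)-f_1(-0)\\ f_2(-0)-f_2(+0)\end{pmatrix},\quad
b_2f=\frac12\begin{pmatrix}f_2(-0)+f_2(+0)\\ f_1(-0)+f_1(+0)\end{pmatrix}.
$$

A pair $(C,D)$ of complex $2\times2$ matrices is *admissible* if $CD^*$ is Hermitian and $CC^*+DD^*$ is invertible. Let $H$ be the operator $\tau$ in $L^2(\mathbb R;\mathbb C^2)$ with boundary condition $Cb_1f=Db_2f$. By standard extension theory [BGP], $H$ is self-adjoint for every admissible pair. The pair $(1,0)$ gives the free operator $H_0$. Let $N$ be the number of eigenvalues of $H$, counted with multiplicity.

Set $Q=\operatorname{diag}(-1,1)$ and, for $x,y\in\mathbb R$,

$$
B(x)=\tfrac1{\sqrt2}\,e^{Qx/4},\qquad
T(x)=2iB(x)\big(C-iDB(x)^2\big)^{-1}DB(x),\qquad S(x)=1+T(x),
$$

$$
R(y)=\frac12\Big(1+\tanh 2\pi y+\frac{iQ}{\cosh 2\pi y}\Big),\qquad
\Gamma(x,y)=1+R(y)T(x).
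$$

In the notation of [PR], $T(x)$ is $T_0^{CD}(\lambda)$ at the energy $\lambda=m\coth(x/2)$, and $\Gamma$ is $\Gamma^{CD}$.

Let $\square$ be the boundary of $[-\infty,\infty]^2$. Traverse it as follows: up the edge $x=+\infty$ (threshold $m$), along $y=+\infty$, down the edge $x=-\infty$ (threshold $-m$), and back along $y=-\infty$. The winding number of a nonvanishing function is its total increase of argument divided by $2\pi$.

**Theorem 1** ([PR, Theorem 4.1]). *For every admissible pair, $T(x)$ is defined for all real $x$ and $S(x)$ is unitary. The function $\Gamma$ extends continuously to $[-\infty,\infty]^2$, satisfies $|\det\Gamma|=1$ on $\square$, and*

$$
\operatorname{wind}\big(\det\Gamma|_\square\big)=-N.
$$

**Orientation.** Our order of the edges is the order of the four functions listed in [PR, §4]: threshold $m$, scattering matrix, threshold $-m$, identity. That loop is called clockwise there, with the threshold $m$ placed at $x=-\infty$. In fact $\lambda\to\pm m$ as $x\to\pm\infty$, so the loop is counterclockwise in the usual $(x,y)$-plane. The opposite orientation gives $+N$. An example in §4 checks the sign.

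## 2. Previous proofs and what is new

The proof in [PR] is the only one I know for this theorem. It has three stages.

1. A resolvent formula, trace-class scattering theory and the absence of singular continuous spectrum identify the index of the wave operator with $-N$.
2. Stationary scattering theory and a singular integral computation show that the wave operator has symbol $\Gamma$.
3. A $C^*$-algebraic index theorem equates the index with the winding number. For this stage [PR] refers to [KR08, RT].

For related nonrelativistic models there are also direct proofs that evaluate both sides case by case; see [KR06], [KPR, §3] and [R, §§2, 8.2]. Later work on other models uses index pairings [AR], $C^*$-algebras [NgPR] or spectral flow [ACLR].

The new ingredient here is identity (4) below, which turns the winding number into a count of zeros. It replaces all three stages. The proof uses no result of [PR], distinguishes no cases for $(C,D)$, and needs no separate treatment of threshold resonances or double eigenvalues.

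Counting bound states as zeros of a Jost function goes back to Levinson [L]. For another model, [NPR, Remark 6] notes that this approach is available but would display the end-point contributions less explicitly. Identity (4) displays them exactly: they are the two circular arcs of the contour. The positivity used in Step 1 is the standard property of Weyl functions [BGP], and the unitarity computation in Step 3 is familiar from quantum graphs [KS].

Section 3 is the entire proof of Theorem 1. Sections 4 and 5 are complements.

## 3. Proof of Theorem 1

For $\zeta\in\mathbb C\setminus\{0\}$ define

$$
M(\zeta)=\tfrac12\operatorname{diag}(-\zeta^{-1},\zeta),\qquad
A(\zeta)=C-DM(\zeta),\qquad F(\zeta)=\det A(\zeta).
$$

Thus $F$ is a Laurent polynomial.

### Step 1. All zeros of $F$ are real, and exactly $N$ are positive, counted with multiplicity

Let $\zeta$ range over a compact subset of $\mathbb C\setminus\{0\}$. Implied constants may depend on this set and on $C,D$. For $v\in\mathbb C^2$ we have

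$$
A(\zeta)^*v=C^*v-M(\zeta)^*D^*v.
$$

The number $\langle D^*v,C^*v\rangle$ is real, and $\operatorname{Im}M(\zeta)=\frac12(\operatorname{Im}\zeta)\operatorname{diag}(|\zeta|^{-2},1)$. Hence

$$
|\operatorname{Im}\zeta|\,|D^*v|^2\lesssim\big|\operatorname{Im}\langle D^*v,A(\zeta)^*v\rangle\big|\le|D^*v|\,|A(\zeta)^*v|.
$$

So $|\operatorname{Im}\zeta|\,|D^*v|\lesssim|A(\zeta)^*v|$. By the formula for $A(\zeta)^*v$, the same bound holds with $C^*v$ in place of $D^*v$. Since $CC^*+DD^*>0$, we obtain

$$
|\operatorname{Im}\zeta|\,|v|\lesssim|A(\zeta)^*v|. \tag{1}
$$

In particular, $F$ has no nonreal zeros.

Let $a>0$ and $d=\dim\ker A(a)$. As $\varepsilon\downarrow0$ we have $A(a+i\varepsilon)=A(a)+O(\varepsilon)$. So $d$ singular values of this matrix are $O(\varepsilon)$, and the others have positive limits. By (1), all of them are $\gtrsim\varepsilon$. Their product $|F(a+i\varepsilon)|$ is therefore comparable to $\varepsilon^d$. Thus $F$ vanishes at $a$ to order exactly $d$.

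Now consider $\tau f=Ef$ with $E$ real, that is,

$$
f_1'=(m+E)f_2,\qquad f_2'=(m-E)f_1.
$$

Since $f''=(m^2-E^2)f$, there is no nonzero $L^2$ solution on a half-line if $|E|\ge m$. The energies $|E|<m$ are parametrized bijectively by $\zeta>0$ through $E(\zeta)=m\frac{\zeta^2-1}{\zeta^2+1}$. For these energies each half-line carries a one-dimensional space of decaying solutions. The $L^2$ solutions on $\mathbb R\setminus\{0\}$ are the functions $\gamma_\zeta v$ with $v\in\mathbb C^2$, where

$$
\gamma_\zeta(r)=\frac{e^{-\kappa(\zeta)|r|}}2
\begin{pmatrix}\operatorname{sgn}r&\zeta\\-\zeta^{-1}&-\operatorname{sgn}r\end{pmatrix},
\qquad \kappa(\zeta)=\frac{2m}{\zeta+\zeta^{-1}}. \tag{2}
$$

This is checked using $m\pm E=\kappa\zeta^{\pm1}$. We have $b_1\gamma_\zeta=1$ and $b_2\gamma_\zeta=M(\zeta)$, so the boundary condition reads $A(\zeta)v=0$. Hence $\dim\ker(H-E(\zeta))=\dim\ker A(\zeta)$, which is the order of vanishing of $F$ at $\zeta$.

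### Step 2. The determinant identity

Put $s=e^{x/2}$, and define $\theta\in[-\frac\pi2,\frac\pi2]$ by $\sin\theta=\tanh2\pi y$, allowing $y=\pm\infty$. Then $iB^2=M(is)$. So $C-iDB^2=A(is)$ is invertible by Step 1, and $T$ is well defined.

Since $\cos\theta=1/\cosh 2\pi y$, we have $1-2R=\operatorname{diag}(ie^{i\theta},-ie^{-i\theta})$. Therefore

$$
M(is)(1-2R)=M(se^{-i\theta}).
$$

The diagonal matrices $B$ and $R$ commute, so

$$
1+TR=BA(is)^{-1}\big[A(is)+2DM(is)R\big]B^{-1}
=BA(is)^{-1}A(se^{-i\theta})B^{-1}. \tag{3}
$$

Using $\det(1+RT)=\det(1+TR)$, we conclude that

$$
\boxed{\ \det\Gamma(x,y)=\frac{F(se^{-i\theta})}{F(is)}.\ } \tag{4}
$$

### Step 3. The boundary values

At $y=+\infty$ we have $R=1$, and (3) becomes

$$
S=G_-^{-1}G_+,\qquad G_\pm=A(\mp is)B^{-1}=CB^{-1}\pm iDB. \tag{5}
$$

Because $CD^*=DC^*$, we have $G_+G_+^*=G_-G_-^*$, so $S$ is unitary. Its entries are bounded rational functions of $e^{x/4}\in(0,\infty)$, so they have limits as $x\to\pm\infty$. Hence $\Gamma=1+R(S-1)$ is continuous on the closed square.

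On the horizontal edges, $\Gamma$ equals $1$ and $S$. Let $n_+$ and $n_-$ be the highest and lowest exponents occurring in $F$. On the vertical edges, (4) gives

$$
\det\Gamma(\pm\infty,y)=(-ie^{-i\theta})^{n_\pm}. \tag{6}
$$

Thus $|\det\Gamma|=1$ on $\square$.

### Step 4. The argument principle

Choose $L$ so that all positive zeros of $F$ lie in $(e^{-L/2},e^{L/2})$. By (4) and (6), $\det\Gamma$ has no zero with $L\le|x|\le\infty$. We may therefore move the vertical edges of $\square$ to $x=\pm L$ without changing the winding number.

The denominator in (4) is continuous and nonzero on the whole rectangle $[-L,L]\times[-\infty,\infty]$, so it contributes nothing. As $(x,y)$ goes around this rectangle, $\zeta=se^{-i\theta}$ goes once clockwise around the half-annulus

$$
\{\operatorname{Re}\zeta>0,\quad e^{-L/2}<|\zeta|<e^{L/2}\}.
$$

By Step 1, $F$ has exactly $N$ zeros there. The argument principle gives the winding number $-N$. ∎

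## 4. Complements

**Threshold contributions.** By (6), the thresholds $m$ and $-m$ contribute $-n_+/2$ and $n_-/2$ to the winding number. For a continuous choice of argument, it follows that

$$
\frac{\arg\det S(-\infty)-\arg\det S(+\infty)}{2\pi}=-N+\frac{n_+-n_-}2.
$$

**A check of the sign.** Take $C=1$ and $D=\operatorname{diag}(0,2)$. Then $F(\zeta)=1-\zeta$, and the only bound state is $e^{-m|r|}(1,-\operatorname{sgn}r)$, at energy $0$. Going up the edge $x=+\infty$, the value $\det\Gamma=-ie^{-i\theta}$ moves from $1$ through $-i$ to $-1$. Along the top edge, $\det\Gamma=(1+is)/(1-is)$ returns from $-1$ through $i$ to $1$. It equals $1$ on the other two edges. The winding number is $-1$.

**Unitarity on $\square$.** The matrix $\Gamma$ itself is also unitary on the vertical edges. Regard (5) as a rational function of $e^{x/4}$. Multiplying this variable by $i$ replaces $B$ by $iBQ$, and hence $S$ by $QS^{-1}Q$. The limits of a rational function at $0$ and $\infty$ do not depend on the direction of approach. So $QT=T^*Q$ at $x=\pm\infty$, and there

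$$
\Gamma^*\Gamma=1+\tfrac12(1+\sin\theta)(S^*S-1)+\tfrac i2\cos\theta\,(QT-T^*Q)=1.
$$

**More channels.** The proof never uses the size of the matrices. Theorem 1 therefore also holds when $f_1,f_2$ take values in $\mathbb C^n$ and $(C,D)$ is an admissible pair of $2n\times2n$ matrices. One reads the entries of $Q$, $M$ and $\gamma_\zeta$ as scalar $n\times n$ blocks.

## 5. The wave operators

Theorem 1 needed no scattering theory. To recover its scattering interpretation, we now prove the formulas of [PR, Proposition 3.4 and Lemma 3.5] directly. Splitting eigenfunctions into incoming and outgoing waves is classical; compare [I] for Schrödinger operators on a half-line. A contour shift then replaces the singular integral computation of [PR].

For $x\ne0$ let $k=m/\sinh(x/2)$, so that $\lambda^2=k^2+m^2$. Write $f^{\sin}(k)=\pi^{-1/2}\int_{\mathbb R}\sin(kr)f(r)\,dr$, and define $f^{\cos}$ similarly. Set

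$$
(Uf)(x)=\frac{k}{2\sqrt m}
\begin{pmatrix}
e^{x/4}f_1^{\sin}(k)+e^{-x/4}f_2^{\cos}(k)\\
e^{x/4}f_1^{\cos}(k)-e^{-x/4}f_2^{\sin}(k)
\end{pmatrix}.
$$

This is the "upside-down representation" $\mathcal VNJ^*\mathcal F_0$ of [PR], in their notation, with the factors multiplied out.

For $x>0$, the linear map $(f^{\sin}(k),f^{\cos}(k))\mapsto(Uf(x),Uf(-x))$ on $\mathbb C^4$ multiplies squared norms by $\frac{k^2}{2m}\cosh(x/2)=|k'(x)|$. By Plancherel's theorem, $U$ is unitary on $L^2(\mathbb R;\mathbb C^2)$.

**Theorem 2.** *The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist. If $X$ is multiplication by $x$ and $P=-i\,d/dx$, then*

$$
UW_-U^*=1+R(P)T(X),\qquad UW_+^*W_-U^*=S(X).
$$

*Proof.* The identities $\tau\gamma_\zeta=E(\zeta)\gamma_\zeta$ and $(Cb_1-Db_2)\gamma_\zeta=A(\zeta)$ hold for all complex $\zeta\ne0,\pm i$. Moreover, $E(\pm is)=\lambda$ and $\kappa(\pm is)=\mp ik$. For $\eta$ in $\mathcal E=C_c^\infty(\mathbb R\setminus\{0\};\mathbb C^2)$, define

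$$
\Phi_\pm(r,x)=\frac{\kappa(\pm is)}{\sqrt{8\pi m}}\,\gamma_{\pm is}(r)B(x)^{-1},\qquad
(J_\pm\eta)(r)=\int\Phi_\pm(r,x)\eta(x)\,dx.
$$

By (2), $\Phi_-$ is the entrywise complex conjugate of $\Phi_+$, and

$$
\Phi_++\Phi_-=\frac{k\,e^{-Qx/4}}{\sqrt{4\pi m}}
\begin{pmatrix}\sin kr&\cos kr\\ \cos kr&-\sin kr\end{pmatrix}.
$$

This is the kernel of $U^*$, so $J_++J_-=U^*$ on $\mathcal E$.

*(a) The evolution.* Put $\eta_t=e^{-it\lambda}\eta$ and $\psi(t)=J_-\eta_t+J_+S\eta_t$. On each half-line, $\psi(t)$ agrees with the Fourier transform of a smooth function of $k$ that has fixed compact support and depends smoothly on $t$. Hence $\psi$ is a smooth curve in $\mathcal H^1(\mathbb R\setminus\{0\};\mathbb C^2)$, and $i\psi'=\tau\psi$. The boundary condition holds because $A(is)B^{-1}S=A(-is)B^{-1}$ by (5). Thus $\psi(t)=e^{-itH}\psi(0)$. The case $(C,D)=(1,0)$ gives $U^*\eta_t=e^{-itH_0}U^*\eta$.

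*(b) Large times.* Use $\lambda$ as the integration variable in $J_\pm\eta_t$. The phase is $\phi=\pm k|r|-t\lambda$, and $dk/d\lambda=\cosh(x/2)\ge1$. For $\pm t<0$ we therefore have $|\phi'|\ge|r|+|t|$ and $|\phi''|\lesssim|r|$ on the support of $\eta$. One integration by parts gives

$$
|J_\pm\eta_t(r)|\lesssim(|r|+|t|)^{-1}.
$$

So $\|J_\pm\eta_t\|\to0$ as $t\to\mp\infty$. Apply this with $T\eta$ in place of $\eta$, noting that

$$
\psi(t)-U^*\eta_t=J_+T\eta_t,\qquad \psi(t)-U^*S\eta_t=-J_-T\eta_t.
$$

We obtain

$$
W_-U^*\eta=W_+U^*S\eta=\psi(0)=U^*\eta+J_+T\eta.
$$

Since $S\mathcal E=\mathcal E$ is dense, the isometries $W_\pm$ exist, and $UW_+^*W_-U^*=S(X)$. It remains to show that $UJ_+=R(P)$ on $\mathcal E$.

*(c) The contour shift.* For $f\in\mathcal E$ let $g_\pm(x)=\int\Phi_\pm(r,x)^*f(r)\,dr$. Then $g_++g_-=Uf$, and

$$
g_+(x)=\frac{\kappa(\zeta)}{\sqrt{8\pi m}}\,B(x)^{-1}\int\gamma_\zeta(r)^{\mathsf T}f(r)\,dr,
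\qquad \zeta=-ie^{x/2}.
$$

This formula extends $g_+$ holomorphically to the strip $0<\operatorname{Im}x<2\pi$, where $\operatorname{Re}\zeta>0$ and $\operatorname{Re}\kappa>0$.

The extension is continuous on the closed strip. Indeed, near the poles $x=0,2\pi i$ of $\kappa$, two integrations by parts show that the integral is $O(|\kappa|^{-2})$. As $|\operatorname{Re}x|\to\infty$ in the strip, we have $\kappa=O(e^{-|\operatorname{Re}x|/2})$ and $B^{-1}\gamma_\zeta^{\mathsf T}=O(e^{|\operatorname{Re}x|/4})$. So $g_+$ decays exponentially, uniformly in $\operatorname{Im}x$.

Since $B(x+2\pi i)^{-1}=-iQB(x)^{-1}$, we have $g_+(x+2\pi i)=-iQg_-(x)$ for real $x$. Shifting the contour in $\widehat g_+(y)=(2\pi)^{-1/2}\int e^{-ixy}g_+(x)\,dx$ gives $\widehat g_-=iQe^{-2\pi y}\,\widehat g_+$. Hence

$$
\widehat{Uf}=(1+iQe^{-2\pi y})\,\widehat g_+.
$$

The definition of $R$ can be rewritten as $R(y)=(1-iQe^{-2\pi y})^{-1}$. Therefore $g_+=R(P)^*Uf$, and

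$$
\langle f,J_+\eta\rangle=\langle g_+,\eta\rangle=\langle Uf,R(P)\eta\rangle
\qquad(f,\eta\in\mathcal E).
$$

This proves $UJ_+=R(P)$ on $\mathcal E$. ∎

## References

- **[ACLR]** A. Alexander, A. Carey, G. Levitina, A. Rennie, *Analytic spectral flow formula for unitaries and Levinson's theorem*, arXiv:2604.22451.
- **[AR]** A. Alexander, A. Rennie, *Levinson's theorem as an index pairing*, arXiv:2304.04905.
- **[BGP]** J. Brüning, V. Geyler, K. Pankrashkin, *Spectra of self-adjoint extensions and applications to solvable Schrödinger operators*, Rev. Math. Phys. 20 (2008), 1–70.
- **[I]** H. Inoue, *Explicit formula for Schrödinger wave operators on the half-line for potentials up to optimal decay*, arXiv:1903.04242.
- **[KPR]** J. Kellendonk, K. Pankrashkin, S. Richard, *Levinson's theorem and higher degree traces for Aharonov–Bohm operators*, J. Math. Phys. 52 (2011), 052102.
- **[KR06]** J. Kellendonk, S. Richard, *Levinson's theorem for Schrödinger operators with point interaction: a topological approach*, J. Phys. A 39 (2006), 14397–14403.
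- **[KR08]** J. Kellendonk, S. Richard, *On the structure of the wave operators in one dimensional potential scattering*, Math. Phys. Electron. J. 14 (2008), 1–21.
- **[KS]** V. Kostrykin, R. Schrader, *Kirchhoff's rule for quantum wires*, J. Phys. A 32 (1999), 595–630.
- **[L]** N. Levinson, *On the uniqueness of the potential in a Schrödinger equation for a given asymptotic phase*, Danske Vid. Selsk. Mat.-Fys. Medd. 25 (1949), no. 9.
- **[NgPR]** T. T. Nguyen, D. Parra, S. Richard, *Topological Levinson's theorem and corrections at thresholds: the full picture in a quasi-1D example*, arXiv:2509.12684.
- **[NPR]** F. Nicoleau, D. Parra, S. Richard, *Does Levinson's theorem count complex eigenvalues?*, arXiv:1611.04777.
- **[PR]** K. Pankrashkin, S. Richard, *One-dimensional Dirac operators with zero-range interactions: Spectral, scattering, and topological results*, arXiv:1402.1542. All comments and numbering refer to the arXiv text.
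- **[R]** S. Richard, *Levinson's theorem: an index theorem in scattering theory*, arXiv:1506.08602.
- **[RT]** S. Richard, R. Tiedra de Aldecoa, *New formulae for the wave operators for a rank one interaction*, Integral Equations Operator Theory 66 (2010), 283–292.
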